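# Sharp Rates for Sobolev Calibration of Imperfect Computer Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Sobolev calibration fits a computer model by minimizing a Sobolev-type distance to a kernel ridge estimate of the physical response. We show that the estimator is root-$n$ consistent if and only if the parameter gradient of the model, at the optimal parameter, defines a functional that is bounded on $L_2$. It is then asymptotically normal and efficient. In every other case it attains the local minimax rate, which we identify. For the standard norms on any convex domain, this rate is governed by the boundary and we compute its exponent. For Kennedy–O'Hagan calibration with a Matérn kernel of Sobolev order $m$ and a generic smooth model, it is $n^{-1/(4m)}$ in every dimension. The root-$n$ rate stated for that method by Zhang and Wang (2024) therefore fails. We also treat Gaussian process responses and rough responses.

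## 1 Introduction

A computer model usually contains parameters that cannot be measured, and calibration is the task of inferring them from physical data. As the model is seldom exact, Kennedy and O'Hagan (2001), abbreviated KO, added a discrepancy function with a Gaussian process prior. The parameter is then unidentifiable, so frequentist work defines it as the minimizer of a distance between the model and the physical response. For the $L_2$ distance, Tuo and Wu (2015) constructed an efficient root-$n$ estimator. The KO method corresponds to the norm of a reproducing kernel Hilbert space (RKHS) (Tuo and Wu, 2016). For that method, Tuo, Wang and Wu (2020) proved a slower rate under range conditions.

Zhang and Wang (2024), abbreviated ZW, joined the two methods by allowing any Hilbert norm of Sobolev order $m$. Their main theorem gives a root-$n$ linear expansion of the estimator. For a response of smoothness $s$ in dimension $d$, it requires the model and its first two parameter derivatives to have smoothness above $2m+2sd/(2s+d)$, uniformly in the parameter.

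This paper replaces that hypothesis by a necessary and sufficient one, and finds the optimal rate when it fails.

1. The expansion holds exactly when one functional, at one parameter value, is $L_2$-bounded. We also find how large the smoothing parameter may be (Theorem 1).
2. Without that condition, the same estimator has a linear expansion at a rate $r_n$, which no estimator can improve (Theorems 2 and 3).
3. We compute $r_n$ for all three families of norms proposed by ZW (Theorem 4). Smoothness of the model does not by itself give $r_n\asymp n^{-1/2}$. Section 5 has an example that meets all of ZW's conditions but has no root-$n$ rate.
4. For Gaussian process responses we obtain a limit law where ZW state a bound (Theorem 5). For bounded responses, efficiency needs only the smoothness that defines the parameter (Theorem 6).

The linear part of our analysis follows known ideas. The rate $r_n$ is a modulus of continuity in the sense of Donoho (1994), and Mou et al. (2023) obtain such rates for linear functionals on an RKHS. The role of $L_2$-boundedness goes back to van der Vaart (1991). Tuo and Zou (2024) study linear functionals of kernel ridge regression with a smoothing parameter of order $1/n$; see also Hirshberg and Wager (2021). What is new here is the nonlinear problem, including the range in which the ridge estimate is inconsistent in the calibration norm, and the evaluation of the modulus.

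In approximation theory, it is known that range conditions hide boundary conditions (Schaback, 2018; Tuo, Wang and Wu, 2020; Karvonen, Santin and Wenzel, 2025). A critical gain of half a derivative appears for surface splines on smooth domains (Johnson, 2001) and for first-order kernels on an interval (Karvonen, Santin and Wenzel, 2026). Our two-sided result covers all orders and all convex domains. It combines the difference-quotient method of Savaré (1998) and Borthagaray and Nochetto (2023) with an identity of Rellich–Pohozaev type (compare Ros-Oton and Serra, 2014).

Section 2 describes the method. Section 3 gives the main results, Section 4 two extensions, and Section 5 the example. Section 6 concludes. The proofs are in the supplement.

## 2 Sobolev Calibration

### 2.1 Background and Problem Settings

Let $\Omega\subset\mathbb R^d$ be compact and convex, with the origin in its interior. Write $W^t$ for the $L_2$-Sobolev space of order $t$ on $\Omega$. We observe
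$$y_i=f_p(x_i)+\varepsilon_i,\qquad i=1,\dots,n.$$
The computer model is $F(\theta)=f_s(\cdot,\theta)$, where $\theta$ ranges over a compact set $\Theta\subset\mathbb R^q$. Let $\mathcal H$ be a Hilbert space equal to $W^m$, $m\ge0$, with an equivalent norm. The target is
$$\theta^*=\theta^*(f_p)=\arg\min_{\theta\in\Theta}M(\theta),\qquad M(\theta)=\|f_p-F(\theta)\|_{\mathcal H}^2 .$$

### 2.2 Estimation of the Calibration Parameter

Let $\mathcal N$ be the RKHS of a kernel $\Phi$, equal to $W^s$ with an equivalent norm. (ZW write $m_1$ for $s$.) Given a surrogate $\hat F$ of $F$, define
$$\hat f_p=\arg\min_{v\in\mathcal N}\ \frac1n\sum_{i=1}^n(y_i-v(x_i))^2+\lambda\|v\|_{\mathcal N}^2,\qquad \hat\theta=\arg\min_{\theta\in\Theta}\|\hat f_p-\hat F(\theta)\|_{\mathcal H}.$$
The code is *cheap* if $\hat F=F$. We call $\lambda$ *admissible* if $\lambda=o_{\mathbb P}(1)$ and $(n\lambda)^{-1}=O_{\mathbb P}(1)$. It may depend on the data.

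### 2.3 Selection of the Function Space

Put $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\|V\|_t^2=\int_{\mathbb R^d}\langle\xi\rangle^{2t}|\hat V(\xi)|^2d\xi$, the norm of $H^t(\mathbb R^d)$. Let $\mathcal M_k$ be $W^k$ with the norm $\min\{\|V\|_k:V|_\Omega=v\}$. For $k>d/2$ this is a constant multiple of the Matérn RKHS norm. A length scale can be absorbed by rescaling $\Omega$.

ZW propose three choices of $\mathcal H$.

* **Approach 1.** $m\ge1$ is an integer and $\|v\|_{\mathcal H}^2=\sum_{|\alpha|\le m}\int_\Omega(D^\alpha v)^2$.
* **Approach 2.** $\mathcal H=\mathcal M_m$. We allow every $m\ge0$.
* **Approach 3.** $\|v\|^2_{\mathcal H}=\sum_j\gamma_j^{-m/k}\langle v,e_j\rangle_{L_2}^2$, where $k>d/2$, $m\le k$, and $(\gamma_j,e_j)$ are the Mercer eigenpairs of $\mathcal M_k$.

In Approaches 1 and 2 we set $k=m$.

## 3 Theoretical Properties of the Sobolev Calibration

We use four conditions, which are compared with those of ZW in Supplement B.

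* **(A1)** The $x_i$ are i.i.d. from a law $P$ whose density is bounded away from $0$ and $\infty$. The errors are i.i.d., independent of the design, centered and sub-Gaussian, with variance $\sigma^2>0$. Moreover $s>d/2$, $s\ge m$ and $f_p\in W^s$.
* **(A2)** The minimizer $\theta^*$ is unique and is the center of a closed ball $U\subset\Theta$. The map $F:\Theta\to\mathcal H$ is Hölder continuous, and has Hölder continuous second derivatives on $U$.
* **(A3)** $J=\frac12\nabla^2M(\theta^*)$ is positive definite, and $g=\nabla F(\theta^*)\in\mathcal H^q$ is nonzero.
* **(A4)** $\hat F$ is continuous on $\Theta$ and differentiable on $U$, and
$$\Big(\sup_\Theta\|\hat F-F\|_{\mathcal H}+\sup_U\|\nabla\hat F-\nabla F\|_{\mathcal H}\Big)\big(1+\|\hat f_p\|_{\mathcal H}\big)=o_{\mathbb P}(n^{-1/2}).$$

Inner products with vectors are taken componentwise, and $\|\cdot\|_P$ is the norm of $L_2(P)$.

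### 3.1 Asymptotic Results

We begin with a linearization that does not require $\hat f_p\to f_p$ in $\mathcal H$.

**Proposition 1.** *Under (A1)–(A4) and for admissible $\lambda$, the estimator $\hat\theta$ is consistent and*
$$\hat\theta-\theta^*=(J+o_{\mathbb P}(1))^{-1}\big\{\langle\hat f_p-f_p,g\rangle_{\mathcal H}+o_{\mathbb P}(n^{-1/2})\big\}.\tag{1}$$

The root-$n$ rate is decided by the following condition.

* **(R)** There is $A\in L_2(P)^q$ such that $\langle v,g\rangle_{\mathcal H}=\int vA\,dP$ for all $v\in\mathcal H$.

If $\mathcal H$ has a reproducing kernel $K$, then (R) says that $g=\int K(\cdot,x)A(x)\,dP(x)$.

**Theorem 1.** *Assume (A1)–(A4).*

*(a) The following are equivalent: (i) (R) holds; (ii) $\hat\theta-\theta^*=O_{\mathbb P}(n^{-1/2})$ for $\lambda=1/n$; (iii) $\hat\theta-\theta^*=O_{\mathbb P}(n^{-1/2})$ for some deterministic admissible $\lambda$.*

*(b) Let (R) hold with $A\in(W^a)^q$, where $0\le a\le s$. Let $\lambda$ be admissible, with $\lambda=O_{\mathbb P}(n^{-s/(s+a)})$ if $a<s$ and $\lambda=o_{\mathbb P}(n^{-1/2})$ if $a=s$. Then*
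$$\hat\theta-\theta^*=J^{-1}\frac1n\sum_{i=1}^n\varepsilon_iA(x_i)+o_{\mathbb P}(n^{-1/2}).\tag{2}$$
*Hence $\sqrt n(\hat\theta-\theta^*)\to N(0,\sigma^2J^{-1}\mathbf WJ^{-1})$ in law, where $\mathbf W=\int AA^{\mathrm T}dP$. For normal errors, $\hat\theta$ is semiparametrically efficient.*

*(c) The exponent in (b) is sharp. If $\lambda$ is deterministic and admissible and $\lambda n^{s/(s+a)}\to\infty$, then the root-$n$ rate fails for some $f_p\in W^s$ and some linear computer model with $A\in W^a$.*

Taking $a=0$ and $\lambda\asymp1/n$ shows that (R) alone gives (2). For the usual choice $\lambda\asymp n^{-2s/(2s+d)}$, the exact threshold is $a=d/2$.

To go beyond (R), put $|v|_\lambda^2=\|v\|_P^2+\lambda\|v\|_{\mathcal N}^2$. For $h\in\mathcal H$, define $w_{\lambda,h}\in\mathcal N$ by
$$\langle w_{\lambda,h},v\rangle_P+\lambda\langle w_{\lambda,h},v\rangle_{\mathcal N}=\langle v,h\rangle_{\mathcal H}\qquad\text{for all }v\in\mathcal N.\tag{3}$$
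Set
$$\rho_\lambda(h)=|w_{\lambda,h}|_\lambda=\sup_{0\ne v\in\mathcal N}\frac{\langle v,h\rangle_{\mathcal H}}{|v|_\lambda},\qquad A_\lambda=w_{\lambda,g},\qquad r_n=\frac{\rho_{1/n}(g)}{\sqrt n},$$
where $\rho_\lambda(g)^2=\sum_j\rho_\lambda(g_j)^2$.

**Theorem 2.** *Assume (A1)–(A4), and let $\lambda\asymp1/n$ be deterministic. Then $r_n\to0$ and*
$$\hat\theta-\theta^*=J^{-1}\frac1n\sum_{i=1}^n\varepsilon_iA_\lambda(x_i)+o_{\mathbb P}(r_n)=O_{\mathbb P}(r_n).$$
*The sequence $\sqrt n\,r_n$ is positive and nondecreasing. It is bounded if and only if (R) holds.*

**Theorem 3.** *Assume (A1)–(A3), normal errors and a cheap code. Fix $\delta>0$ and let*
$$\mathcal F_n=\{f_p+v:\ \|v\|_{\mathcal N}\le\delta,\ \|v\|_P\le\delta n^{-1/2}\}.$$
*For large $n$, $\theta^*(f)$ is unique for all $f\in\mathcal F_n$. For some $c>0$,*
$$\liminf_n\ \inf_{\tilde\theta}\ \sup_{f\in\mathcal F_n}\mathbb P_f\big(|\tilde\theta-\theta^*(f)|\ge c\,r_n\big)>0,$$
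*where $\tilde\theta$ ranges over all estimators. For deterministic $\lambda\asymp1/n$, we have $\hat\theta-\theta^*(f)=O_{\mathbb P}(r_n)$ uniformly over $f\in\mathcal F_n$.*

Thus a failure of (R) rules out a locally uniform root-$n$ rate for every estimator.

### 3.2 The Rate for Smooth Computer Models

For $h\in W^{k+1}$, let $G$ be its extension of least $\|\cdot\|_k$ norm, and define
$$Q(h)=2\langle x\cdot\nabla h,h\rangle_{\mathcal M_k}+\int_{\mathbb R^d}\Big(d-\frac{2k|\xi|^2}{\langle\xi\rangle^2}\Big)\langle\xi\rangle^{2k}|\hat G(\xi)|^2d\xi .$$

**Proposition 2.** *$Q$ is a bounded nonnegative quadratic form on $W^{k+1}$, and $Q(h)>0$ whenever $\langle\nabla h,h\rangle_{\mathcal M_k}\neq0$. In particular $Q(e^{x_1})>0$, and $Q$ is positive outside a proper closed subspace of $W^{k+1}$.*

**Theorem 4.** *Let $g\in(W^{k+1})^q$ and $b=4m-2k-1$, so that $b=2m-1$ in Approaches 1 and 2. If $b<0$, then (R) holds. If $b\ge0$, then $r_n=O(\bar r_n)$, where*
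$$\bar r_n=\sqrt{(\log n)/n}\quad\text{if }b=0,\qquad \bar r_n=n^{-1/2+b/(4s)}\quad\text{if }b>0 .$$
*For $b\ge0$ we have, in addition:*

*(a) In Approaches 2 and 3, $r_n\asymp\bar r_n$ if $Q(g_j)>0$ for some $j$, and $r_n=o(\bar r_n)$ otherwise.*

*(b) In Approach 1, let $\mathbf n$ be the outer unit normal. Then $r_n\asymp\bar r_n$ if, for some $j$, the function $\sum_{|\alpha|=m}\mathbf n^\alpha D^\alpha g_j$ is not zero almost everywhere on $\partial\Omega$.*

The exponent does not involve $d$, and the boundary may have corners. In Approach 2 the root-$n$ rate is generically lost as soon as $m\ge1/2$.

Approach 3 with $k\ge2m$ restores it. In that case the $L_2$ representer of $\langle\cdot,g\rangle_{\mathcal H}$ has coefficients $\gamma_j^{-m/k}\langle g,e_j\rangle_{L_2}$. By fact (F3) of the supplement, (R) is then equivalent to $g\in(W^{2m})^q$.

### 3.3 Discussion on Uncertainty Quantification

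One confidence interval serves in both regimes. Let $\mathbf K=(\Phi(x_i,x_j))_{i,j}$, let $\hat\sigma$ be consistent for $\sigma$, and let $\hat J$ be half the Hessian of $\|\hat f_p-F(\theta)\|^2_{\mathcal H}$ at $\hat\theta$. Define $\hat A_1,\dots,\hat A_n\in\mathbb R^q$ by
$$(\hat A_i)_{i\le n}=n(\mathbf K+n\lambda I)^{-1}\big(\langle\Phi(\cdot,x_i),\nabla F(\hat\theta)\rangle_{\mathcal H}\big)_{i\le n}.$$

**Corollary 1.** *In the setting of Theorem 2 with a cheap code, let $\mathbf c\in\mathbb R^q$ satisfy $\|\mathbf c^{\mathrm T}J^{-1}A_\lambda\|_P\asymp\sqrt n\,r_n$. Then*
$$\frac{n\,\mathbf c^{\mathrm T}(\hat\theta-\theta^*)}{\hat\sigma\,\{\sum_i(\mathbf c^{\mathrm T}\hat J^{-1}\hat A_i)^2\}^{1/2}}\to N(0,1)\quad\text{in law}.$$
*Put $h=\mathbf c^{\mathrm T}J^{-1}g$. The hypothesis on $\mathbf c$ holds under (R) if $h\ne0$. It holds in Theorem 4 with $b\ge0$ if $h$ satisfies the condition in (a) or (b) that gives $r_n\asymp\bar r_n$.*

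### 3.4 Connection with $L_2$ Calibration and KO Calibration

For $m=0$, (R) is automatic. Theorem 1 then gives the efficient expansion of Tuo and Wu (2015) with no smoothness of the computer model in $x$.

KO calibration is the case $\mathcal H=\mathcal N$. Besides $\hat\theta$, we consider the likelihood estimator of Tuo, Wang and Wu (2020),
$$\hat\theta_{KO}=\arg\min_\theta\ (\mathbf y-\mathbf F_\theta)^{\mathrm T}(\mathbf K+n\lambda I)^{-1}(\mathbf y-\mathbf F_\theta),\qquad \mathbf F_\theta=(f_s(x_i,\theta))_{i\le n}.$$
A fixed prior on the discrepancy corresponds to $\lambda\asymp1/n$.

**Corollary 2.** *Let $\mathcal H=\mathcal N$ and assume (A1)–(A3). Theorem 1(a,b) and Theorems 2 and 3 hold with $\hat\theta_{KO}$ in place of $\hat\theta$. If $\mathcal N=\mathcal M_m$, $g\in(W^{m+1})^q$ and $Q(g_j)>0$ for some $j$, then $r_n\asymp n^{-1/(4m)}$.*

## 4 Extension to Stochastic and Rough Physical Experiments

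First let $f_p$ be a centered Gaussian process with covariance $\Phi$, independent of the design and the errors. Then $\theta^*$, $J$, $g$ and $r_n$ are random. A statement holds *on an event* $E$ if it holds after its remainder is multiplied by $1_E$.

**Theorem 5.** *Let the design be as in (A1), the errors be normal, $s>m+d/2$ and $\lambda=\sigma^2/n$. Let $F$ be $C^2$ on the interior of $\Theta$, and let (A4) hold with that interior in place of $U$. Let $E$ be an event, determined by $f_p$, on which (A2) and (A3) hold. Then, on $E$,*
$$\hat\theta-\theta^*=J^{-1}\hat\Gamma^{1/2}\zeta_n+o_{\mathbb P}(r_n),\qquad \hat\Gamma=\lambda\langle A_\lambda,g^{\mathrm T}\rangle_{\mathcal H}+o_{\mathbb P}(r_n^2).$$
*Here $\hat\Gamma$ is a function of the data, and $\zeta_n\sim N(0,I_q)$ is independent of the data. The leading term of $\hat\Gamma$ has trace of order $r_n^2$. If (R) also holds on $E$, then (2) holds on $E$.*

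ZW state (2) in this setting with remainder $O_{\mathbb P}(n^{-1/2})$, and assume $s>d$ as well. Our condition $s>m+d/2$ is the one that places the sample paths in $\mathcal H$ (Steinwart, 2019).

Next, when $m\le d/2$, the parameter is defined for responses that are too rough for (A1). We then use a sample-split correction of the kind in Schick (1986). Take $\mathcal N=\mathcal H$ and $\lambda=1/n$ in (3), which needs no kernel. Let $\tilde f$ be a histogram estimate from the first $n_0=\lfloor\sqrt n\rfloor$ observations, as specified in Supplement C.7. Put
$$\hat L(h)=\langle\tilde f,w_{\lambda,h}\rangle_P+\frac1{n-n_0}\sum_{i>n_0}(y_i-\tilde f(x_i))\,w_{\lambda,h}(x_i),$$
and let $\tilde\theta$ minimize $\|F(\theta)\|_{\mathcal H}^2-2\hat L(F(\theta))$ over $\Theta$.

**Theorem 6.** *Let $m\ge0$ and $f_p\in\mathcal H\cap L_\infty$. Let the design and errors be as in (A1), except that $P$ is known and the errors need only have finite variance. Assume (A2) and (A3), and let $F$ be $C^\ell$ on a neighborhood of $\Theta$ for an integer $\ell>2+q/2$.*

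*If (R) holds, then $\tilde\theta$ satisfies (2). If (R) fails and the errors are normal, then no estimator is root-$n$ consistent uniformly on a neighborhood of $f_p$ in $\mathcal H\cap L_\infty$.*

## 5 An Example

Take $\Omega=[-\frac12,\frac12]$ with a uniform design, and let $\mathcal H=\mathcal N$ be the RKHS of the Matérn kernel $e^{-|x-x'|}$, so that $m=s=1$. Its inner product is
$$\langle v,h\rangle_{\mathcal H}=\tfrac12\int_\Omega(v'h'+vh)+\tfrac12\big\{v(-\tfrac12)h(-\tfrac12)+v(\tfrac12)h(\tfrac12)\big\}.$$
Let $f_s(x,\theta)=\theta$, $\Theta=[-1,1]$ and $f_p(x)=x$. For $f$ near $f_p$,
$$\theta^*(f)=\tfrac13\Big\{\int_\Omega f+f(-\tfrac12)+f(\tfrac12)\Big\}.$$
Because of the two point evaluations, (R) fails. A direct computation gives $Q(1)=1$, so the local minimax rate is $n^{-1/4}$.

With $\lambda=n^{-3/5}$ and a cheap code, ZW's conditions (C1)–(C6) all hold (Supplement B). By Theorem 1(a), however, $\sqrt n(\hat\theta-\theta^*)$ is not tight. The root-$n$ conclusion of their Theorem 1 and Corollary 2, as stated in arXiv:2404.00630, therefore needs (R) as a further hypothesis.

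## 6 Conclusions and Discussion

The accuracy of Sobolev calibration is determined by the functional $\langle\cdot,g\rangle_{\mathcal H}$, and the choice $\lambda\asymp1/n$ is rate-optimal in all cases. Equivalent norms can give different rates. A user who wants both a penalty on derivatives and root-$n$ inference can take Approach 3 with $k\ge2m$.

Several questions remain. When (R) fails, we obtain the minimax rate but not the minimax constant, and we do not adapt to an unknown $s$. Theorem 6 needs a known design law and extra derivatives in $\theta$. Fixed designs are not treated.

# Supplementary Material

## A Notation and Standard Facts

Write $f=f_p$ and $\hat f=\hat f_p$. Let $\langle\cdot,\cdot\rangle_n$ and $\|\cdot\|_n$ be the empirical inner product and norm. Let $(\mu_j,\varphi_j)$ be the eigenpairs of $\Phi$ in $L_2(P)$, and put $v_j=\langle v,\varphi_j\rangle_P$. With $\ell_j=\langle\varphi_j,h\rangle_{\mathcal H}$, equation (3) gives
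$$w_{\lambda,h}=\sum_j\frac{\mu_j\ell_j}{\mu_j+\lambda}\varphi_j,\qquad\rho_\lambda(h)^2=\sum_j\frac{\ell_j^2}{1+\lambda/\mu_j}.\tag{4}$$
Since $\mathcal N$ is dense in $\mathcal H$, the functional $\langle\cdot,h\rangle_{\mathcal H}$ is $L_2$-bounded if and only if $\sum\ell_j^2<\infty$.

We use the following published results.

* **(F1)** One linear extension operator is bounded from $W^t$ to $H^t(\mathbb R^d)$ for every $t\ge0$ (Stein, 1970, with interpolation).
* **(F2)** $\|v\|_\infty\le C\|v\|_{L_2}^{1-d/(2s)}\|v\|_{W^s}^{d/(2s)}$. Hence $\|v\|_\infty\le C\lambda^{-d/(4s)}|v|_\lambda$.
* **(F3)** $\mu_j\asymp j^{-2s/d}$, and $\|v\|_{W^a}^2\asymp\sum_j\mu_j^{-a/s}v_j^2$ for $0\le a\le s$ (Steinwart and Scovel, 2012; Steinwart, 2019).
* **(F4)** Let $T_i$ be i.i.d. self-adjoint Hilbert–Schmidt operators with $\|T_i\|\le B$ and $\mathbb ET_i^2\preceq V$. Put $L=\log(2e\operatorname{tr}V/\|V\|)$. For $\tau\ge1$, with probability at least $1-2e^{-\tau}$,
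$$\Big\|\tfrac1n\textstyle\sum_iT_i-\mathbb ET_1\Big\|\le C\big(\tau BL/n+\sqrt{\tau\|V\|L/n}\big)$$
(Fischer and Steinwart, 2020, Theorem 27).
* **(F5)** Let a separable process satisfy $\|X_t-X_{t'}\|_{\psi_2}\le\mathsf d(t,t')$, and let $N(\epsilon)$ be the covering numbers of $\mathsf d$. Then $\|\sup|X_t-X_{t'}|\|_{\psi_2}\le C\int_0^{\rm diam}\sqrt{\log(1+N(\epsilon))}\,d\epsilon$ (van der Vaart and Wellner, 1996, Corollary 2.2.5).

## B Comparison with the Conditions of ZW

In ZW's notation, $\mathbf V=-2J$. For a uniform design on a domain of unit volume, $A_1=A$.

Their proof derives $A_1\in W^{a}$, with $a=s-\kappa>2sd/(2s+d)$, from the smoothness of the model. That step treats a power space as unchanged when its eigenbasis is replaced by another smooth basis, which discards the boundary conditions. The proof also uses $\lambda=o_{\mathbb P}(n^{-1/2-\epsilon_0})$ with $(1+4\epsilon_0)a\ge s$. This implies $s/(s+a)\le1/2+\epsilon_0$. So Theorem 1(b) covers every case in which these two ingredients are valid.

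Their (C4) and (C6) imply (A4), which measures the surrogate error in $W^m$ instead of $W^{2m}$.

We now check their conditions for the example of Section 5. The model is constant in $x$ and linear in $\theta$, the eigenfunctions are trigonometric, and $n^{-2/3}\ll\lambda\ll n^{-0.55}$. It remains to verify $\|\hat f-f\|_{\mathcal N}=o_{\mathbb P}(1)$. The bias part is $o_{\mathbb P}(1)$ by Lemma 2 below. By Lemma 1 and (F2), the noise part has conditional mean square $O_{\mathbb P}(n^{-1}\lambda^{-3/2})=O_{\mathbb P}(n^{-1/10})$.

## C Technical Proofs

### C.1 Proof of Proposition 1

By admissibility, we may assume that $\lambda\in\Lambda_n=[c/n,\bar\lambda_n]$ for a deterministic sequence $\bar\lambda_n\to0$.

Let $\hat w_{\lambda,h}$ solve (3) with $\langle\cdot,\cdot\rangle_n$ in place of $\langle\cdot,\cdot\rangle_P$. The normal equation for $\hat f$ reads
$$\langle\hat f-f,v\rangle_n+\lambda\langle\hat f-f,v\rangle_{\mathcal N}=\langle\varepsilon,v\rangle_n-\lambda\langle f,v\rangle_{\mathcal N}.$$
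Taking $v=\hat w_{\lambda,h}$ gives
$$\langle\hat f-f,h\rangle_{\mathcal H}=Z_\lambda(h)-\hat B_\lambda(f,h),\tag{5}$$
where $Z_\lambda(h)=\langle\varepsilon,\hat w_{\lambda,h}\rangle_n$ and $\hat B_\lambda(f,h)=\lambda\langle f,\hat w_{\lambda,h}\rangle_{\mathcal N}$. Define $B_\lambda(f,h)$ in the same way, using $w_{\lambda,h}$.

**Lemma 1.** *Let $\Delta_\lambda=\sup|\langle v,v'\rangle_n-\langle v,v'\rangle_P|/(|v|_\lambda|v'|_\lambda)$, the supremum being over nonzero $v,v'\in\mathcal N$. For $d/(2s)<\gamma<1$,*
$$\sup_{c/n\le\lambda\le1}(n\lambda^\gamma)^{1/2}\Delta_\lambda=O_{\mathbb P}(1).$$
*In particular $\Delta_\lambda=o_{\mathbb P}(1)$ uniformly in this range. When $\Delta_\lambda\le1/2$,*
$$|\hat w_{\lambda,h}-w_{\lambda,h}|_\lambda\le2\Delta_\lambda\rho_\lambda(h),\qquad\|v\|_n^2\le\tfrac32|v|_\lambda^2.\tag{6}$$

*Proof.* In the Hilbert space $(\mathcal N,|\cdot|_\lambda)$, let $k_x$ represent evaluation at $x$. By (F2), $|k_x|_\lambda^2\le B:=C\lambda^{-d/(2s)}$.

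Put $T_i=k_{x_i}\otimes k_{x_i}$ and $\Sigma=\mathbb ET_1$. Then $\Delta_\lambda=\|n^{-1}\sum T_i-\Sigma\|$, $\mathbb ET_1^2\preceq B\Sigma$ and $\operatorname{tr}\Sigma\le B$. Also $\|\Sigma\|\le1$, and testing on constant functions shows that $\|\Sigma\|$ is bounded below.

Apply (F4) at $\lambda=2^{-j}\ge c/(2n)$ with $\tau=\tau_0+j$. Here $L\le C(1+j)$, so $\tau BL\le C\tau_02^{j\gamma}$. Outside an event of probability $Ce^{-\tau_0}$, we get $\Delta_{2^{-j}}\le C\tau_0(2^{j\gamma}/n)^{1/2}$ for all such $j$. Since $\Delta_\lambda$ is monotone in $\lambda$, the first claim follows.

For (6), subtract the equations for $\hat w$ and $w$ and test with $v=\hat w-w$. This gives $(1-\Delta_\lambda)|v|_\lambda^2\le\Delta_\lambda|w|_\lambda|v|_\lambda$. ∎

**Lemma 2.**

*(a) $\sqrt\lambda\rho_\lambda(h)\le C\|h\|_{\mathcal H}$, and $\sqrt\lambda\rho_\lambda(h)\to0$ as $\lambda\to0$, uniformly on compact subsets of $\mathcal H$.*

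*(b) For fixed $f\in\mathcal N$, $B_\lambda(f,h)=o(1)\sqrt\lambda\rho_\lambda(h)$ as $\lambda\to0$, uniformly in $h$.*

*(c) With probability tending to one, and uniformly in $\lambda\in\Lambda_n$, $f$ and $h$,*
$$|\hat B_\lambda(f,h)|\le2\|f\|_{\mathcal N}\sqrt\lambda\rho_\lambda(h),\qquad|(\hat B_\lambda-B_\lambda)(f,h)|\le o_{\mathbb P}(n^{-1/2})\|f\|_{\mathcal N}\rho_\lambda(h).$$

*Proof.* The function $v_\lambda=\sqrt\lambda w_{\lambda,h}/\rho_\lambda(h)$ satisfies $\|v_\lambda\|_{\mathcal N}\le1$ and $\|v_\lambda\|_P\le\sqrt\lambda$. Every family with these two properties tends weakly to zero in $\mathcal N$. Now
$$\sqrt\lambda\rho_\lambda(h)=\langle v_\lambda,h\rangle_{\mathcal H},\qquad B_\lambda(f,h)=\sqrt\lambda\rho_\lambda(h)\langle f,v_\lambda\rangle_{\mathcal N}.$$
This proves (a) and (b); the uniformity in (a) follows from equicontinuity. Part (c) follows from (6), because $\sqrt{n\lambda}\,\Delta_\lambda=O_{\mathbb P}(\bar\lambda_n^{(1-\gamma)/2})$ on $\Lambda_n$. ∎

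**Lemma 3.** *Set $\hat w_{\infty,h}=0$. Given the design, for $0<\lambda_0\le\lambda_1\le\infty$,*
$$\Big\|\sup_{\lambda_0\le\lambda\le\lambda_1}|Z_\lambda(h)-Z_{\lambda_1}(h)|\Big\|_{\psi_2}\le Cn^{-1/2}\|\hat w_{\lambda_0,h}-\hat w_{\lambda_1,h}\|_n .$$
*Moreover, $\|\hat w_{\lambda,h}\|_n$ is nonincreasing in $\lambda$.*

*Proof.* Testing with $v=\Phi(\cdot,x_i)$ gives
$$(\hat w_{\lambda,h}(x_i))_i=(\mathbf K/n+\lambda I)^{-1}(\langle\Phi(\cdot,x_i),h\rangle_{\mathcal H})_i.\tag{7}$$
In an eigenbasis of $\mathbf K$, each coordinate of this vector has constant sign and decreases in absolute value with $\lambda$. This proves the last claim.

Put $\phi(\lambda)=\|\hat w_{\lambda,h}-\hat w_{\lambda_1,h}\|_n^2$. The same monotonicity gives $\|\hat w_{\lambda,h}-\hat w_{\lambda',h}\|_n^2\le|\phi(\lambda)-\phi(\lambda')|$ on $[\lambda_0,\lambda_1]$. The $\epsilon$-covering number of this curve is therefore at most $1+\phi(\lambda_0)/\epsilon^2$. Apply (F5). ∎

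For a function $D$ that is continuous on $\Theta$ and $C^2$ on $U$, put $\|D\|_*=\sup_\Theta|D|+\sup_U(|\nabla D|+|\nabla^2D|)$.

**Lemma 4.** *Assume (A2) and (A3). Let $\|D_n\|_*+\|D_n'\|_*\to0$ and $\eta_n:=\sup_\Theta|S_n|+\sup_U|\nabla S_n|\to0$. If $\theta_n$ minimizes $M+D_n$ and $\theta_n'$ minimizes $M+D_n'+S_n$, then both tend to $\theta^*$, and*
$$\theta_n'-\theta_n=-(2J+o(1))^{-1}\{\nabla(D_n'-D_n)(\theta_n)+O(\eta_n)\}.$$
*In particular, $\theta_n$ is unique for large $n$.*

*Proof.* Uniform convergence of the criteria gives convergence of the minimizers. By the first-order conditions, $\nabla(M+D_n')$ equals $O(\eta_n)$ at $\theta_n'$ and $\nabla(D_n'-D_n)(\theta_n)$ at $\theta_n$. Subtract the two, and note that the Hessian of $M+D_n'$ tends to $2J$ uniformly on the segment between these points. ∎

Lemma 4 also holds in probability, by passing to almost surely convergent subsequences.

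*Proof of Proposition 1.* Let $\mathcal K\subset\mathcal H$ consist of $F(\Theta)$ and the values on $U$ of all first and second partial derivatives of $F$. By (A2), $\mathcal K$ is compact with covering numbers $O(\epsilon^{-p})$ for some $p$. We claim that
$$\sup_{h\in\mathcal K}|\langle\hat f-f,h\rangle_{\mathcal H}|=o_{\mathbb P}(1),\tag{8}$$
uniformly over $f$ in bounded subsets of $\mathcal N$.

Lemma 2(a,c) handles the term $\hat B_\lambda$ in (5). For the noise term, let $Z^*(h)=\sup_{\lambda\ge c/n}|Z_\lambda(h)|$, which is a seminorm in $h$. Condition on a design with $\Delta_{c/n}\le1/2$. Lemma 3 and (6) give
$$\|Z^*(h)-Z^*(h')\|_{\psi_2}\le\|Z^*(h-h')\|_{\psi_2}\le Cn^{-1/2}\rho_{1/n}(h-h').$$
By Lemma 2(a), the right side is at most $C\|h-h'\|_{\mathcal H}$, and $\epsilon_n:=\sup_{\mathcal K}n^{-1/2}\rho_{1/n}\to0$. By (F5), the conditional mean of $\sup_{\mathcal K}Z^*$ is $O(\epsilon_n\sqrt{\log(1/\epsilon_n)})$. This proves (8).

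Up to a constant in $\theta$, the criterion $\|\hat f-\hat F\|_{\mathcal H}^2$ equals $M+D'+S$, where
$$D'=-2\langle\hat f-f,F\rangle_{\mathcal H},\qquad S=-2\langle\hat f-F,\hat F-F\rangle_{\mathcal H}+\|\hat F-F\|_{\mathcal H}^2 .$$
By (8), $\|D'\|_*=o_{\mathbb P}(1)$. By (A4), $\eta_n=o_{\mathbb P}(n^{-1/2})$. Lemma 4 with $D_n=0$ yields (1). ∎

### C.2 Proof of Theorem 1

*Part (b).* Work with one component of $g$ and suppress it in the notation. Under (R), $\ell_j=A_j$. So (4) gives $\rho_\lambda\le\|A\|_P$ and $\|w_\lambda-A\|_P\to0$ as $\lambda\to0$.

Let $\lambda$ be either endpoint of $\Lambda_n$. By (6) and Markov's inequality,
$$\|\hat w_\lambda-A\|_n\le\|\hat w_\lambda-w_\lambda\|_n+\|w_\lambda-A\|_n=o_{\mathbb P}(1).$$
Hence $Z_\lambda(g)=\langle\varepsilon,A\rangle_n+o_{\mathbb P}(n^{-1/2})$ at the endpoints, and Lemma 3 extends this uniformly to $\Lambda_n$. With Lemma 2(c), we obtain for every admissible $\lambda$
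$$\langle\hat f-f,g\rangle_{\mathcal H}=\langle\varepsilon,A\rangle_n-B_\lambda+o_{\mathbb P}(n^{-1/2}),\qquad B_\lambda=\sum_j\frac{\lambda f_jA_j}{\mu_j+\lambda}.\tag{9}$$
Put $t_j=\lambda/\mu_j$. The Cauchy–Schwarz inequality gives
$$B_\lambda^2\le\|f\|_{\mathcal N}^2\,\lambda^{1+a/s}\sum_j\frac{t_j^{1-a/s}}{(1+t_j)^2}\,\mu_j^{-a/s}A_j^2 .$$
By (F3) and dominated convergence, the sum is $o(1)$ for $a<s$ and $O(1)$ for $a=s$. So $B_\lambda=o_{\mathbb P}(n^{-1/2})$, and (1) gives (2).

For efficiency, consider the submodels $f+tv$ with $v\in\mathcal N$. For normal errors the score is $\varepsilon v(x)/\sigma^2$. By Lemma 4, the derivative of $\theta^*(f+tv)$ at $t=0$ is $J^{-1}\langle v,A\rangle_P$. Since $\mathcal N$ is dense in $L_2(P)$, the efficient influence function is $J^{-1}A(x)\varepsilon$. So (2) implies efficiency (van der Vaart, 1998, Lemma 25.23).

*Part (a).* Part (b) with $a=0$ gives (i) $\Rightarrow$ (ii), and (ii) $\Rightarrow$ (iii) is trivial.

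Suppose that (R) fails for a component $h$ of $g$. By (4), $\|w_{\lambda_1,h}\|_P\to\infty$ as $\lambda_1\to0$. For fixed $\lambda_1\le1$, Lemma 1 gives $\|\hat w_{\lambda_1,h}\|_n\to\|w_{\lambda_1,h}\|_P$ in probability. By the monotonicity in Lemma 3, $\|\hat w_{\lambda,h}\|_n\to\infty$ in probability along any deterministic admissible sequence.

If (iii) held, then $\sqrt n\langle\hat f-f,h\rangle_{\mathcal H}$ would be tight, by (1). Take an independent copy $\varepsilon'$ of the errors with the same design. By (5), $\sqrt n\langle\varepsilon-\varepsilon',\hat w_{\lambda,h}\rangle_n$ would also be tight. Its conditional variance is $2\sigma^2\|\hat w_{\lambda,h}\|_n^2$, which diverges, and its conditional kurtosis is bounded. The Paley–Zygmund inequality gives a contradiction.

*Part (c).* By (F3) there is $j$ with $\mu_j\asymp\lambda$. Testing on $\varphi_j$ shows that the bilinear form $(f,A)\mapsto\sqrt nB_\lambda$ on $W^s\times W^a$ has norm at least $c\sqrt n\lambda^{(s+a)/(2s)}$, which diverges. By the uniform boundedness principle, $\sqrt nB_\lambda$ is unbounded for some fixed $f$ and $A$.

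Let $g$ represent $v\mapsto\langle v,A\rangle_P$ in $\mathcal H$, and take $F(\theta)=\theta g$ on a sufficiently large interval. By (9) and (1), $\sqrt n(\hat\theta-\theta^*)$ is not tight. ∎

### C.3 Proofs of Theorems 2 and 3

*Proof of Theorem 2.* The claims about $r_n$ follow from (4) and Lemma 2(a). Note that $\rho_\lambda\asymp\rho_{1/n}$.

By Lemma 2(b,c), $\hat B_\lambda(f,g)=o_{\mathbb P}(r_n)$. By (6), the conditional variance of $Z_\lambda(g)-\langle\varepsilon,A_\lambda\rangle_n$ is $O(\Delta_\lambda^2r_n^2)$. Finally, $\mathbb E|\langle\varepsilon,A_\lambda\rangle_n|^2\le Cr_n^2$. Insert these bounds into (5) and (1). ∎

*Proof of Theorem 3.* Take any sequence $f_n=f+v_n\in\mathcal F_n$. Then
$$|\langle v_n,h\rangle_{\mathcal H}|\le\sqrt2\,\delta n^{-1/2}\rho_{1/n}(h),$$
which tends to zero uniformly on $\mathcal K$. By Lemma 4, $\theta^*(f_n)$ is unique for large $n$, and
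$$\theta^*(f_n)-\theta^*=(J+o(1))^{-1}\langle v_n,g\rangle_{\mathcal H}=O(r_n).\tag{10}$$

For the upper bound, let the data come from $f_n$. By (8) applied to $f_n$, we have $\sup_{\mathcal K}|\langle\hat f-f,h\rangle_{\mathcal H}|=o_{\mathbb P}(1)$, so (1) remains valid. Moreover,
$$\langle\hat f-f,g\rangle_{\mathcal H}=\langle v_n,g\rangle_{\mathcal H}+Z_\lambda(g)-\hat B_\lambda(f_n,g)=O_{\mathbb P}(r_n).$$
With (10), this gives $\hat\theta-\theta^*(f_n)=O_{\mathbb P}(r_n)$. The sequence $f_n$ was arbitrary, so the bound is uniform.

For the lower bound, let $h$ be the component of $g$ with the largest $\rho_{1/n}$, and take
$$v_n=\frac{\delta\,w_{1/n,h}}{\sqrt n\,\rho_{1/n}(h)}.$$
Then $f+v_n\in\mathcal F_n$ and $\langle v_n,h\rangle_{\mathcal H}\ge\delta r_n/\sqrt q$. By (10), the parameters under $f$ and $f+v_n$ are more than $2cr_n$ apart, for some $c>0$.

The Kullback–Leibler divergence between the two laws is $n\|v_n\|_P^2/(2\sigma^2)\le\delta^2/(2\sigma^2)$. Every test between them therefore has maximal error probability at least $\frac14e^{-\delta^2/(2\sigma^2)}$ (Tsybakov, 2009, Theorem 2.2). ∎

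### C.4 Proofs of Proposition 2 and Theorem 4

Let $\pi$ be a locally finite measure on $[x_0,\infty)$, where $x_0>0$. Write $\pi(R)$ for its mass on $[x_0,R]$, and put
$$S_a(R)=\int\frac{\pi(dx)}{1+(x/R)^{2a}},\qquad\psi_0(R)=\log R,\qquad\psi_b(R)=R^b\quad(b>0).$$
The symbol $\approx$ stands for any one of the relations $\asymp$, $=O(\cdot)$ and $=o(\cdot)$, as $R\to\infty$.

**Lemma 5.**

*(a) If $0\le b<2a$, then $\pi(R)\approx\psi_b(R)$ if and only if $S_a(R)\approx\psi_b(R)$.*

*(b) Let $\pi(R)\approx R^b$ with $b>0$, and put $\pi'(dx)=x^c\pi(dx)$. Then $\pi'$ is finite if $b+c<0$, and $\pi'(R)\approx\psi_{b+c}(R)$ otherwise.*

*Proof.* (a) We always have $\pi(R)\le2S_a(R)$. If $\pi(R)=O(\psi_b(R))$, then for $L\ge1$ and large $R$,
$$S_a(R)\le\pi(LR)+C\sum_{j\ge0}(2^jL)^{-2a}\psi_b(2^{j+1}LR)\le\pi(LR)+\epsilon(L)\psi_b(R),$$
where $\epsilon(L)\to0$ as $L\to\infty$. These two inequalities give all the claims.

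(b) For a large fixed $L$, the mass of $(R,LR]$ is $\approx R^b$, and $x^c\asymp R^c$ on that interval. Sum over $R=L^j$. ∎

Now fix $k\ge0$ and $h\in W^{k+1}$, with minimal extension $G$. Define $u\in H^{-k}(\mathbb R^d)$ by $\hat u=\langle\xi\rangle^{2k}\hat G$, and put $d\nu=\langle\xi\rangle^{-2k}|\hat u|^2d\xi$. By the minimality of $G$,
$$\langle u,V\rangle=\langle V|_\Omega,h\rangle_{\mathcal M_k}\qquad\text{for all }V\in H^k(\mathbb R^d).$$
In particular, $u$ is supported in $\Omega$.

For $z\in\Omega$ and $0<t\le1/2$, define $T_{t,z}u$ by
$$\langle T_{t,z}u,V\rangle=\langle u,V((1-t)\,\cdot+tz)\rangle .$$
Write $T_t=T_{t,0}$. Then $T_{t,z}u$ is the translate of $T_tu$ by $tz$, and $\widehat{T_tu}(\xi)=\hat u((1-t)\xi)$.

**Lemma 6.** *As $t\to0$,*
$$\|T_{t,z}u-u\|_{-k}^2=t\,\{Q(h)-2z\cdot\langle\nabla h,h\rangle_{\mathcal M_k}\}+o(t).\tag{11}$$
*Moreover, $\omega(t)=\int\min(1,t^2\langle\xi\rangle^2)\,d\nu$ satisfies*
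$$cQ(h)t-o(t)\le\omega(t)\le CQ(h)t+o(t).\tag{12}$$

*Proof.* Let $\tilde h\in H^{k+1}(\mathbb R^d)$ be a compactly supported extension of $h$. By convexity, $(1-t)\Omega+tz\subset\Omega$. So $T_{t,z}u$, like $u$, annihilates $\tilde h-G$. Hence $\langle T_{t,z}u,u\rangle_{-k}=\langle T_{t,z}u,\tilde h\rangle$ and $\|u\|_{-k}^2=\langle u,\tilde h\rangle$. Therefore
$$\|T_{t,z}u-u\|_{-k}^2=\big(\|T_tu\|_{-k}^2-\|u\|_{-k}^2\big)-2\big\langle u,\ \tilde h((1-t)\,\cdot+tz)-\tilde h\big\rangle .$$
A change of variables gives
$$\|T_tu\|_{-k}^2=(1-t)^{-d}\int\Big\langle\frac\xi{1-t}\Big\rangle^{-2k}|\hat u|^2d\xi=\|u\|_{-k}^2+t\int\Big(d-\frac{2k|\xi|^2}{\langle\xi\rangle^2}\Big)d\nu+o(t).$$
Also $\tilde h((1-t)x+tz)-\tilde h(x)=t(z-x)\cdot\nabla\tilde h+o(t)$ in $H^k$. This proves (11).

Since the left side of (11) is nonnegative,
$$Q(h)\ge2z\cdot\langle\nabla h,h\rangle_{\mathcal M_k}\qquad\text{for all }z\in\Omega.\tag{13}$$

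For the upper bound in (12), take $z$ on the $i$th coordinate axis, with $z\ne0$ and $\pm z\in\Omega$. Translations are isometries, so
$$\|u(\cdot-tz)-u\|_{-k}\le\|u-T_tu\|_{-k}+\|T_{t,z}u-u\|_{-k}.$$
By (11) and (13), it follows that $\int(1-\cos t\xi_i)\,d\nu\le CQ(h)t+o(t)$. Average over $(0,t)$, use $1-(\sin y)/y\ge c\min(1,y^2)$, and sum over $i$. As $t^2\nu(\mathbb R^d)=o(t)$, the upper bound follows.

For the lower bound, let $u^t$ be the convolution of $u$ with a smooth compactly supported mollifier at scale $t$. On the Fourier side,
$$\|u-u^t\|_{-k}^2+t^2\|u^t\|_{1-k}^2\le C\omega(t).$$
For smooth $w$ supported in a fixed ball, $\frac d{dt}T_tw=(1-t)^{-1}T_t\operatorname{div}(xw)$. The operators $T_t$ are uniformly bounded on $H^{-k}$, so $\|T_tw-w\|_{-k}\le Ct\|w\|_{1-k}$. Taking $w=u^t$ gives $\|T_tu-u\|_{-k}^2\le C\omega(t)$. Now apply (11) with $z=0$. ∎

*Proof of Proposition 2.* Boundedness is clear from the definition of $Q$. The origin is an interior point of $\Omega$, so (13) gives both positivity claims. For $h=e^{x_1}$ we have $\langle\partial_1h,h\rangle_{\mathcal M_k}=\|h\|_{\mathcal M_k}^2>0$. The null set of a bounded nonnegative quadratic form is a closed subspace. ∎

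*Proof of Theorem 4.* Fix a component $h$ of $g$. Let $\ell=\langle\cdot,h\rangle_{\mathcal H}$, and let $u_\ell$ be the distribution $V\mapsto\ell(V|_\Omega)$. Let $\pi_\ell$ be the image of $|\hat u_\ell|^2d\xi$ under $\xi\mapsto\langle\xi\rangle$.

For $a\ge m$ with $a>0$,
$$\sup_{0\ne v\in W^a}\frac{\ell(v)^2}{\|v\|_{L_2}^2+R^{-2a}\|v\|_{W^a}^2}\asymp\int\frac{|\hat u_\ell|^2\,d\xi}{1+(\langle\xi\rangle/R)^{2a}}.\tag{14}$$
Indeed, the right side is the corresponding supremum over $H^a(\mathbb R^d)$, and restriction and (F1) give the two inequalities.

Take $a=s$ and $R=n^{1/(2s)}$ in (14). Since $b\le2m-1<2s$, Lemma 5(a) shows that it suffices to determine the growth of $\pi_\ell(R)$.

*Approach 2.* Here $u_\ell=u$. The quantity $R^2\omega(1/R)$ is comparable to $S_1(R)$ for the measure $x^{2-2k}\pi_\ell(dx)$. By (12) and Lemma 5(a), the mass of this measure up to $R$ is $\asymp R$ if $Q(h)>0$, and $o(R)$ otherwise.

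By Lemma 5(b), $\pi_\ell$ is finite if $2k-1<0$, and then (14) shows that $\ell$ is $L_2$-bounded. If $2k-1\ge0$, then $\pi_\ell(R)\asymp\psi_{2k-1}(R)$ when $Q(h)>0$, and $\pi_\ell(R)=o(\psi_{2k-1}(R))$ when $Q(h)=0$.

*Approach 3.* For a functional $\ell'$, let $\sigma_{\ell'}$ be the measure with mass $\ell'(e_j)^2$ at $\gamma_j^{-1/(2k)}$. For $a=k$, the left side of (14) is comparable to $S_k(R)$ for $\sigma_{\ell'}$. By Lemma 5(a), for $0\le b'<2k$,
$$\sigma_{\ell'}(R)\approx\psi_{b'}(R)\iff\pi_{\ell'}(R)\approx\psi_{b'}(R).\tag{15}$$
Apply this to $\ell'=\langle\cdot,h\rangle_{\mathcal M_k}$, noting that $2k-1>0$. By the previous step, $\sigma_{\ell'}(R)\asymp R^{2k-1}$ if $Q(h)>0$, and $\sigma_{\ell'}(R)=o(R^{2k-1})$ otherwise.

Since $\ell(e_j)=\gamma_j^{1-m/k}\ell'(e_j)$, we have $\sigma_\ell(dx)=x^{-4(k-m)}\sigma_{\ell'}(dx)$. Lemma 5(b) gives the exponent $2k-1-4(k-m)=b$. If $b<0$, then $\sum_j\ell(e_j)^2<\infty$, so $\ell$ is $L_2$-bounded. If $b\ge0$, then (15) transfers the growth of $\sigma_\ell$ to $\pi_\ell$.

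*Approach 1.* Here $u_\ell=\sum_{|\alpha|\le m}(-1)^{|\alpha|}D^\alpha\phi_\alpha$, where $\phi_\alpha=1_\Omega D^\alpha h$. Apply Lemma 6 with $k=0$ to $D^\alpha h\in W^1$. With Lemma 5, it gives
$$\int_{\langle\xi\rangle\le R}\langle\xi\rangle^{2m}|\hat\phi_\alpha|^2d\xi=O(R^{2m-1}).$$
This is the upper bound.

For the lower bound, let $\chi$ be a radial mollifier supported in the unit ball, and put $\chi_R=R^d\chi(R\,\cdot)$. The convolution of $\chi$ with the indicator of $\{z\cdot\mathbf n<0\}$ has the form $\kappa(y\cdot\mathbf n)$. The function $\kappa$ is smooth, and equals $1$ on $(-\infty,-1]$ and $0$ on $[1,\infty)$.

At almost every $x\in\partial\Omega$, the boundary has a tangent plane, and the mean of $|D^\alpha h-D^\alpha h(x)|$ over $\Omega\cap B(x,r)$ tends to zero (Evans and Gariepy, 2015, Section 5.3). At such points,
$$R^{-m}(\chi_R*u_\ell)(x+y/R)\to(-1)^m\kappa^{(m)}(y\cdot\mathbf n)\sum_{|\alpha|=m}\mathbf n^\alpha D^\alpha h(x).$$
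A ball of radius $1/R$ meets $\partial\Omega$ in surface measure $O(R^{1-d})$. So Fubini's theorem gives
$$\int_{\partial\Omega}\int_{|y|<1}|(\chi_R*u_\ell)(x+y/R)|^2\,dy\,dS(x)\le CR\,\|\chi_R*u_\ell\|_{L_2}^2 .$$
Under the condition in (b), Fatou's lemma now yields $\|\chi_R*u_\ell\|_{L_2}^2\ge cR^{2m-1}$. Since $\hat\chi$ decays rapidly, the right side of (14) is at least $c\|\chi_R*u_\ell\|_{L_2}^2$. ∎

### C.5 Proofs of Corollaries 1 and 2

*Proof of Corollary 1.* By (F2), $\|A_\lambda\|_\infty=o(\sqrt n)\,\rho_\lambda(g)$. The leading term in Theorem 2, in the direction $\mathbf c$, therefore satisfies Lindeberg's condition.

By (8), $\hat J\to J$ in probability. By Lemma 2(a) and the mean value inequality,
$$\rho_\lambda(\nabla F(\hat\theta)-g)\le o(\sqrt n)\,|\hat\theta-\theta^*|=o_{\mathbb P}(\sqrt n\,r_n).$$
By (7), $\hat A_i=\hat w_{\lambda,\nabla F(\hat\theta)}(x_i)$. Lemma 1 then gives
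$$\frac1n\sum_i\hat A_i\hat A_i^{\mathrm T}=\int A_\lambda A_\lambda^{\mathrm T}dP+o_{\mathbb P}(nr_n^2).$$
Slutsky's lemma proves the limit.

It remains to check the hypothesis on $\mathbf c$. Under (R), $\|w_{\lambda,h}\|_P$ has a positive limit. In the setting of Theorem 4, $\rho_\lambda(h)^2\asymp\psi_b(\lambda^{-1/(2s)})$. Apply Lemma 5(a) to the measure with mass $\ell_j^2$ at $\mu_j^{-1/(2s)}$. With (4), this gives
$$\|w_{\lambda,h}\|_P^2\ge\tfrac14\sum_{\mu_j\ge\lambda}\ell_j^2\asymp\rho_\lambda(h)^2\asymp nr_n^2.\qquad∎$$

*Proof of Corollary 2.* When $\mathcal H=\mathcal N$, equation (5) without noise gives
$$v(\mathbf x)^{\mathrm T}(\mathbf K+n\lambda I)^{-1}h(\mathbf x)=\langle v,h\rangle_{\mathcal N}-\hat B_\lambda(v,h).$$
In particular $\hat B_\lambda$ is symmetric. Up to a constant, the KO criterion is
$$\|\hat f-F(\theta)\|_{\mathcal H}^2-\hat B_\lambda(F(\theta),F(\theta)).$$
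By Lemma 2(a,c), the last term has $\|\cdot\|_*$ norm $o_{\mathbb P}(1)$. Lemma 4 then gives (1) for $\hat\theta_{KO}$, with $Z_\lambda(g)-\hat B_\lambda(f-F(\theta^*),g)$ in place of $\langle\hat f-f,g\rangle_{\mathcal H}$.

Since $f-F(\theta^*)\in\mathcal N$, the earlier proofs apply unchanged. The final claim is Theorem 4 with $k=m=s$. ∎

### C.6 Proof of Theorem 5

By (F3), $\mathbb E\|f\|_{\mathcal H}^2=\sum_j\mu_j\|\varphi_j\|_{\mathcal H}^2\le C\sum_j\mu_j^{1-m/s}<\infty$.

Given the data, $e=\hat f-f$ is a centered Gaussian element of $\mathcal H$. The posterior precision on $\mathcal N$ is $I+\sigma^{-2}\sum_i\Phi(\cdot,x_i)\otimes\Phi(\cdot,x_i)$. With (6), this gives
$$\operatorname{Cov}(\langle e,h\rangle_{\mathcal H},\langle e,h'\rangle_{\mathcal H})=\lambda\langle\hat w_{\lambda,h},h'\rangle_{\mathcal H}=\lambda\langle w_{\lambda,h},h'\rangle_{\mathcal H}+O(\Delta_\lambda)\lambda\rho_\lambda(h)\rho_\lambda(h').\tag{16}$$
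Sum $\lambda\rho_\lambda(h)^2$ over an orthonormal basis of $\mathcal H$. Each term tends to zero and is at most $\sum_j\mu_j\langle\varphi_j,h\rangle_{\mathcal H}^2$, and these bounds are summable. Hence $\|e\|_{\mathcal H}=o_{\mathbb P}(1)$.

Let $\check\theta$ minimize $\|\hat f-F(\theta)\|_{\mathcal H}$. Put $\check g=\nabla F(\check\theta)$ if $\check\theta$ is interior, and $\check g=0$ otherwise. Since $\check g$ is a function of the data, $\langle e,\check g\rangle_{\mathcal H}=\hat\Gamma^{1/2}\zeta_n$, where $\hat\Gamma$ is given by (16) at $\check g$. (Enlarge the probability space if $\hat\Gamma$ is singular.)

On $E$, two applications of Lemma 4 with $\theta_n=\check\theta$ give
$$\hat\theta-\check\theta=o_{\mathbb P}(n^{-1/2}),\qquad\check\theta-\theta^*=(J+o_{\mathbb P}(1))^{-1}\langle e,\check g\rangle_{\mathcal H}.$$
By Lemma 2(a), $\sqrt\lambda\rho_\lambda(\check g-g)=o_{\mathbb P}(|\check\theta-\theta^*|)$. Therefore
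$$|\check\theta-\theta^*|=O_{\mathbb P}(\sqrt\lambda\rho_\lambda(\check g))\le O_{\mathbb P}(r_n)+o_{\mathbb P}(|\check\theta-\theta^*|).$$
So $\check\theta-\theta^*=O_{\mathbb P}(r_n)$, and (16) gives the stated form of $\hat\Gamma$. The trace of its leading term is $\lambda\rho_\lambda(g)^2\asymp r_n^2$.

Now let (R) hold on $E$. There, $n\hat\Gamma\to\sigma^2\mathbf W$ in probability and $\langle e,\check g-g\rangle_{\mathcal H}=o_{\mathbb P}(n^{-1/2})$. Approximate $1_E$ in $L_1$ by a bounded continuous function of $f\in\mathcal H$, and hence by the same function of $\hat f$. Conditioning on the data then gives, for each $t\in\mathbb R^q$,
$$\mathbb E\big[1_E\,e^{i\sqrt n\,t\cdot\langle e,g\rangle_{\mathcal H}}\big]\to\mathbb E\big[1_E\,e^{-\sigma^2t^{\mathrm T}\mathbf Wt/2}\big].\tag{17}$$

Write $\langle e,g\rangle_{\mathcal H}=b_n+Z_\lambda(g)$, where $b_n$ depends only on $f$ and the design. Given $f$, the argument in C.2 shows that $Z_\lambda(g)=\langle\varepsilon,A\rangle_n+o_{\mathbb P}(n^{-1/2})$. Given $f$ and the design, $\sqrt nZ_\lambda(g)$ is normal, with covariance tending to $\sigma^2\mathbf W$.

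Evaluate the left side of (17) by conditioning on $f$ and the design, and take real parts. This gives
$$\mathbb E\big[1_E\,(1-\cos(\sqrt n\,t\cdot b_n))\,e^{-\sigma^2t^{\mathrm T}\mathbf Wt/2}\big]\to0 .$$
The integrand is nonnegative. By Lévy's continuity theorem, $1_E\sqrt n\,b_n\to0$ in probability, which proves (2) on $E$. ∎

### C.7 Proof of Theorem 6

Choose partitions of $\Omega$ into cells $I$, with mesh tending to zero and $\sum_I1/P(I)=o(n_0)$. On each cell, let
$$\tilde f=\frac1{n_0P(I)}\sum_{i\le n_0}y_i1_I(x_i).$$
Summing the variances over the cells gives $\|\tilde f\|_\infty\le\|f\|_\infty+o_{\mathbb P}(1)$ and $\|\tilde f-f\|_P=o_{\mathbb P}(1)$.

Let $P'$ be the empirical measure of the remaining observations, and write $w=w_{\lambda,h}$. By (3),
$$e(h):=\hat L(h)-\langle f,h\rangle_{\mathcal H}=P'(\varepsilon w)+(P'-P)\{(f-\tilde f)w\}-B_\lambda(f,h).$$
Parts (a) and (b) of Lemma 2 do not use a kernel. Thus
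$$\mathbb E[e(h)^2\mid\tilde f]=O_{\mathbb P}(1)\,\lambda\rho_\lambda(h)^2,$$
and this tends to zero uniformly on compact sets of $h$.

Cover $\Theta$ by finitely many balls on whose closures $F$ is $C^\ell$. The map $\theta\mapsto w_{\lambda,F(\theta)}$ is $C^\ell$ into $L_2(P)$. By Fubini's theorem and the Sobolev embedding in $\theta$, it has a version that is $C^2$ in $\theta$ for almost every $x$. We use this version to define $\tilde\theta$. The same embedding gives
$$\|e(F)\|_*^2\le C\sum_{|\alpha|\le\ell}\int e(\partial^\alpha F(\theta))^2\,d\theta=o_{\mathbb P}(1).$$
Lemma 4 yields $\tilde\theta-\theta^*=(J+o_{\mathbb P}(1))^{-1}e(g)$.

Under (R), each component of $w_{\lambda,g}$ minimizes $\|w-A\|_P^2+\lambda\|w\|_{\mathcal H}^2$. Hence $w_{\lambda,g}\to A$ in $L_2(P)$, and $\rho_\lambda(g)$ is bounded. The three terms of $e(g)$ then behave as follows.

* The first equals $\langle\varepsilon,A\rangle_n+o_{\mathbb P}(n^{-1/2})$.
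* The second has conditional variance at most $(n-n_0)^{-1}\int(f-\tilde f)^2|w_{\lambda,g}|^2dP$, which is $o_{\mathbb P}(1/n)$ by dominated convergence.
* The third is $o(n^{-1/2})$ by Lemma 2(b).

This proves (2).

If (R) fails, then for each $C$ there is $v\in C^\infty(\Omega)$ with $\|v\|_P=1$ and $|\langle v,g\rangle_{\mathcal H}|\ge C$. The functions $f+v/\sqrt n$ tend to $f$ in $\mathcal H\cap L_\infty$. By Lemma 4, their parameters differ from $\theta^*$ by at least $cC/\sqrt n$ for large $n$, where $c$ does not depend on $C$. The Kullback–Leibler divergence stays equal to $1/(2\sigma^2)$. Since $C$ is arbitrary, the two-point bound used for Theorem 3 completes the proof. ∎
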